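\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\core}{\mathit{core}}
\newcommand{\LL}{\mathbf{L}_\Lambda}
\newcommand{\Lagr}{\mathbf{Lagr}_\Lambda}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{The Burau-Alexander 2-functor by addition of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimasoni and Conway extended the Burau representation and the Alexander module to a weak $2$-functor from oriented tangles to Lagrangian cospans. We give a short proof of their theorem: the structure map of the functor is addition of cycles, and each axiom is an identity between sums. The proof also shows that the original statement fails for split unions, and only for them. One extra strand gives a version that holds for all tangles.
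\end{abstract}
\maketitle

\section{Introduction}

The reduced Burau representation~\cite{Bur} describes the action of braids on the first homology of an infinite cyclic cover of the punctured disk. This homology is a module over $\Lambda=\Z[t^{\pm1}]$, and braids preserve its intersection form~\cite{Squier}. A tangle does not induce a map between the modules at its two ends, but Cimasoni and Turaev~\cite{CT} showed that it induces a Lagrangian relation, and that this defines a functor~$\mathcal{F}$.

Cimasoni and Conway~\cite{CC} refined this construction by keeping the module of the tangle itself. A tangle then gives a cospan $H\to T\leftarrow H'$, and a surface between two tangles gives a cospan of cospans. Their main result~\cite[Theorem~4.2]{CC} says that this assignment $\B$ is a weak $2$-functor whose value on a closed surface is the Alexander module.\footnote{Statements of~\cite{CC} are quoted and numbered as in the arXiv version.} Their proof uses three Mayer-Vietoris arguments. It obtains the naturality and unit axioms by chasing universal properties, the latter after a special choice of pushouts, and it omits the associativity axiom as tedious.

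We replace these verifications by one observation. If a tangle or a surface is glued from two pieces, then a cycle $x$ of the first piece and a cycle $y$ of the second have a sum $x+y$ in the union, and the structure map of $\B$ is this addition. The naturality, associativity and unit axioms become
\[
\gamma(x+y)=\gamma x+\gamma y,\qquad (x+y)+z=x+(y+z),\qquad x+0=x=0+x,
\]
where $\gamma$ is induced by an inclusion. The Mayer-Vietoris sequence is used once, to decide when addition is bijective. The argument covers all the axioms and works for any choice of pushouts.

It also shows that the statement needs a correction: \emph{as written, Theorems~4.1 and~4.2 of~\cite{CC} are false at the empty sequence}. The unknot has Alexander module $0$, while its composition with itself is the two-component unlink, whose module is~$\Lambda$. Split unions of this kind are the only exception. Theorem~\ref{thm:main} proves every instance of the axioms in which no split union occurs. In particular, $\B$ is a weak $2$-functor on all tangles and cobordisms between non-empty sequences, closed components included. The exception is unavoidable (Proposition~\ref{prop:fail}), but the same proof gives a weak $2$-functor on the entire bicategory of tangles that extends the \emph{relative} Alexander module (Theorem~\ref{thm:plus}).

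The construction of $\B$ is due to Cimasoni and Conway, and the use of Mayer-Vietoris in this setting comes from~\cite{CT,CC}. Like~\cite{CC}, we quote the facts about Hermitian forms from~\cite{CT} and the existence of the bicategory of cospans from~\cite{Reb}. No result of~\cite{CC} is assumed. Similar functors to cospans of groups and of quandles appear in~\cite{Arm,CH}. The principle of checking coherence on ordinary maps and then transferring it to cospans is familiar from double categories; see Shulman~\cite{Shu}. The free summand in the Alexander module of a split link is classical (see e.g.~\cite[Lemma~5.3]{Cas}), as is the passage from the reduced to the unreduced Burau representation by adding a strand. What we add is the short verification of the axioms and the determination of where they fail.

\medskip

Section~\ref{sec:alg} sets up a notation for computing with cospans. Section~\ref{sec:main} defines $\B$, proves the theorem, and recovers $\mathcal F$ and the Burau representation. Section~\ref{sec:empty} deals with split unions and with the extra strand.

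\section{Lagrangian cospans}
\label{sec:alg}

This section contains the algebra. Subsections~\ref{sub:cospans} and~\ref{sub:bicat} describe the target of $\B$ in terms of elements. Subsection~\ref{sub:core} identifies the invertible cospans, and is not needed for Theorem~\ref{thm:main}.

\subsection{Relations and cospans}
\label{sub:cospans}

Give $\Lambda$ the involution $t\mapsto t^{-1}$, and let $Q$ be its field of fractions. A \emph{Hermitian module} is a finitely generated $\Lambda$-module $H$ with a non-degenerate skew-Hermitian form. Such a module is torsion-free, and we set $\overline N=H\cap(N\otimes Q)$ for a submodule $N\subset H$. A \emph{Lagrangian relation} from $H$ to $H'$ is a submodule of $(-H)\oplus H'$ equal to its own annihilator, where the minus sign reverses the form. Write $N_2N_1$ for the usual composite of two relations. We quote three facts from~\cite[Section~2]{CT}.
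\begin{enumerate}[(a)]
\item Lagrangian relations, composed by $\overline{N_2N_1}$, form a category $\Lagr$.
\item Any submodules $N_1\subset H\oplus H'$ and $N_2\subset H'\oplus H''$ satisfy $\overline{N_2N_1}=\overline{\overline{N_2}\;\overline{N_1}}$.
\item Let $\mathbf U_\Lambda$ and $\mathbf U^0_\Lambda$ be the categories of unitary isomorphisms $H\to H'$ and $H\otimes Q\to H'\otimes Q$, respectively. Intersecting the graph $\Gamma_g$ of $g$ with $H\oplus H'$ gives a Lagrangian relation $\Gamma^0_g$, and this defines embeddings $\mathbf U_\Lambda\subset\mathbf U_\Lambda^0\subset\Lagr$.
\end{enumerate}

For each pair of linear maps $u_1\colon K\to M_1$ and $u_2\colon K\to M_2$, fix an arbitrary pushout $M_1\oplus_KM_2$. Let $\pr{x,y}$ be the image in it of $(x,y)\in M_1\oplus M_2$. Every element has this form, and $\pr{x,y}=0$ if and only if $(x,y)=(u_1k,-u_2k)$ for some $k\in K$.

A \emph{cospan} $T=(i,i')$ is a diagram $H\xrightarrow{i}T\xleftarrow{i'}H'$, with \emph{apex} $T$ and \emph{legs} $i,i'$. A \emph{map} between two cospans from $H$ to $H'$ is a linear map of apexes commuting with the legs. The identity cospan is $1_H=(\id,\id)$. The composite of $T_1=(i_1,i_1')$ from $H$ to $H'$ and $T_2=(i_2,i_2')$ from $H'$ to $H''$ is
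\[
T_2\circ T_1=T_1\oplus_{H'}T_2,\qquad\text{with legs}\quad h\mapsto\pr{i_1h,0},\quad h''\mapsto\pr{0,i_2'h''}.
\]
The pushout of a map along an identity is that same map. Hence, up to isomorphism,
\begin{equation}
\label{eq:absorb}
(i,i')\circ(f,\id)=(if,i')\qquad\text{and}\qquad(\id,f)\circ(i,i')=(i,i'f).
\end{equation}

Set $N_T=\{(h,h')\mid ih=i'h'\}$. A cospan of Hermitian modules $H,H'$ is \emph{Lagrangian} if $\overline{N_T}$ is a Lagrangian relation. The equation $\pr{i_1h,0}=\pr{0,i_2'h''}$ says that $i_1h=i_1'k$ and $i_2k=i_2'h''$ for some $k\in H'$, so $N_{T_2\circ T_1}=N_{T_2}N_{T_1}$. By (a) and (b), Lagrangian cospans are therefore closed under composition. Their isomorphism classes form a category $\LL$, and $T\mapsto\overline{N_T}$ is a functor $F\colon\LL\to\Lagr$.

\subsection{The bicategory of Lagrangian cospans}
\label{sub:bicat}

Let $T_0=(i_0,i_0')$ and $T_1=(i_1,i_1')$ be cospans from $H$ to $H'$. A \emph{$2$-morphism} $A\colon T_0\Rightarrow T_1$ is the isomorphism class of a cospan $T_0\xrightarrow{\alpha_0}A\xleftarrow{\alpha_1}T_1$ such that $\alpha_0i_0=\alpha_1i_1$ and $\alpha_0i_0'=\alpha_1i_1'$. For example, a map of cospans $f\colon T_0\to T_1$ gives the $2$-morphism
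\[
[f]=(f,\id).
\]
Vertical composition $\star$ is composition of cospans, with identities $\Id=[\id]$. If $A'=(\alpha_0',\alpha_1')$ is a $2$-morphism between cospans from $H'$ to $H''$, then the horizontal composite $A'\bullet A$ has apex $A\oplus_{H'}A'$ and legs
\[
\alpha_j\oplus\alpha_j'\colon\pr{x,y}\mapsto\pr{\alpha_jx,\alpha_j'y}\qquad(j=0,1).
\]
The associator and the unitors are the $2$-morphisms $[f]$ given by the canonical isomorphisms
\begin{align*}
a&\colon(T_3\circ T_2)\circ T_1\Rightarrow T_3\circ(T_2\circ T_1),&\pr{x,\pr{y,z}}&\mapsto\pr{\pr{x,y},z},\\
l&\colon1_{H'}\circ T\Rightarrow T,&\pr{x,0}&\mapsto x,\\
r&\colon T\circ1_H\Rightarrow T,&\pr{0,x}&\mapsto x.
\end{align*}
In each line, every element of the source has the displayed form. These data make modules and cospans into a bicategory, by the dual of the main result of~\cite{Reb}. Keeping only Hermitian modules and Lagrangian cospans gives the \emph{bicategory of Lagrangian cospans} of~\cite{CC}.

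\begin{lemma}
\label{lem:maps}
\begin{enumerate}[\rm(i)]
\item We have $[g]\star[f]=[gf]$ and $[f']\bullet[f]=[f\oplus f']$. In particular, $[f]$ is invertible if $f$ is bijective.
\item Let $A=(\alpha_0,\alpha_1)\colon T_0\Rightarrow T_1$ and $C=(\gamma_0,\gamma_1)\colon U_0\Rightarrow U_1$. Suppose that isomorphisms of cospans $f_j\colon T_j\to U_j$ and an isomorphism $g\colon A\to C$ satisfy $\gamma_jf_j=g\alpha_j$ for $j=0,1$. Then $[f_1]\star A=C\star[f_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:absorb} and the definition of $\bullet$. For (ii), note that $[f_1]=(\id,f_1^{-1})$. By~\eqref{eq:absorb}, the two sides are $(\alpha_0,\alpha_1f_1^{-1})$ and $(\gamma_0f_0,\gamma_1)$, and $g$ is an isomorphism between them.
\end{proof}

\subsection{Invertible cospans}
\label{sub:core}

Let $\core(\LL)$ be the groupoid of isomorphisms of $\LL$. Let $\core(\LL)^0$ consist of the Lagrangian cospans whose legs become bijective over $Q$.

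\begin{proposition}
\label{prop:core}
The isomorphisms of $\LL$ are the Lagrangian cospans with bijective legs. The formula $(i,i')\mapsto i'^{-1}i$ defines an equivalence $\core(\LL)\to\mathbf U_\Lambda$ and a functor $\core(\LL)^0\to\mathbf U^0_\Lambda$. Under the embeddings in {\rm(c)}, both are restrictions of $F$.
\end{proposition}

\begin{proof}
Suppose that $T_2\circ T_1\cong1_H$, so that both legs of $T_2\circ T_1$ are bijective. The first leg factors through $i_1$, so $i_1$ is injective. The cokernel of the second maps onto that of $i_1'$ by $\pr{x,y}\mapsto x$, so $i_1'$ is surjective. Symmetrically, $T_1\circ T_2\cong1_{H'}$ makes $i_1'$ injective and $i_1$ surjective. Thus an invertible cospan has bijective legs.

A cospan with bijective legs is isomorphic to $(g,\id)$ for a unique $g$, namely $g=i'^{-1}i$. By~\eqref{eq:absorb}, such cospans compose as the maps $g$ do. Here $N_T=\Gamma_g$, which is Lagrangian if $g$ is unitary, by (c), and is not isotropic otherwise. Tensoring with $Q$ preserves kernels and pushouts, so the same argument applies to $\core(\LL)^0$, with $\overline{N_T}=\Gamma_g^0$.
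\end{proof}

\section{The Burau-Alexander 2-functor}
\label{sec:main}

We define $\B$ on points, tangles and surfaces at the same time in subsection~\ref{sub:def}. Subsection~\ref{sub:cycles} contains all the topology, and subsection~\ref{sub:proof} the proof of the theorem. Braids and string links are discussed in subsection~\ref{sub:braids}.

\subsection{Tangles, cobordisms and their modules}
\label{sub:def}

Let $I=[0,1]$, and let $D^2\subset\R^2\subset S^2$ be the unit disk. An object of the \emph{bicategory of oriented tangles} is a finite sequence $\varepsilon$ of signs, viewed as a standard set of signed points in $D^2$. A $1$-morphism $\tau\colon\varepsilon\to\varepsilon'$ is a smooth oriented tangle in $D^2\times I$ with these ends, and $1_\varepsilon=\varepsilon\times I$. A $2$-morphism $\Sigma\colon\tau_0\Rightarrow\tau_1$ is a smooth oriented cobordism in $D^2\times I^2$, with faces $\tau_0$, $\tau_1$, $\varepsilon\times I$ and $\varepsilon'\times I$, up to ambient isotopy fixing the boundary. As usual, tangles and cobordisms are products near their faces and miss $\partial D^2\times I^k$.

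The composition $\circ$ of tangles and the vertical and horizontal compositions $\star$ and $\bullet$ of cobordisms all glue two pieces along a common face and rescale. The associator $a$ and the unitors $l,r$ are the traces of the isotopies that move the cuts between the factors, rescaling each factor affinely. Call a composition \emph{split} if the common face is empty while both pieces are non-empty.

Let $S\subset D^2\times I^k$ be a sequence, a tangle or a cobordism, so that $k=0,1$ or $2$. All sequences occurring in $S$ have the same sum, the \emph{total sign} of $S$. Set
\[
X_S=(P\times I^k)\setminus S,\qquad\text{where } P=\begin{cases}D^2&\text{if the total sign is non-zero,}\\ S^2&\text{otherwise.}\end{cases}
\]
This space is connected, and is homotopy equivalent to the exterior used in~\cite{CT,CC}. By the exact sequence of the pair $(P\times I^k,X_S)$, the group $H_1(X_S)$ is generated by the positive meridians of the components of $S$. The only relation comes from the class of $P$ when $P=S^2$, and its coefficients add up to the total sign, which is then zero. Sending each positive meridian to $1$ therefore defines $\lambda\colon H_1(X_S)\to\Z$. Let $\widehat X_S$ be the associated $\Z$-cover, and consider the $\Lambda$-module
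\[
H(S)=H_1(\widehat X_S).
\]
If $S$ is non-empty, then $\lambda$ is onto and $\widehat X_S$ is connected. If $S$ is empty, then $\widehat X_S=X_S\times\Z$ and $H(S)=0$.

Let $b=(1,0)\in\partial D^2$, call $\{b\}\times I^k$ the \emph{base} of $X_S$, and fix a lift of the base to $\widehat X_S$. A map $X_S\to X_{S'}$ is \emph{admissible} if it preserves $\lambda$ and sends base to base. Such a map has a unique equivariant lift respecting the lifted bases. So $H$ is a functor on admissible maps, and is invariant under homotopies through them. The inclusion of a face is admissible, and so is the rescaled inclusion of a piece into a composition.

Using the maps induced by the inclusions of faces, define
\[
\B(\varepsilon)=H(\varepsilon),\quad
\B(\tau)=\big(H(\varepsilon)\to H(\tau)\leftarrow H(\varepsilon')\big),\quad
\B(\Sigma)=\big(H(\tau_0)\to H(\Sigma)\leftarrow H(\tau_1)\big).
\]
The module $H(\varepsilon)$ carries the form $\omega(x,y)=\sum_n(t^nx\cdot y)\,t^{-n}$, where the dot is the intersection number in $\widehat X_\varepsilon$.

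The two face inclusions $X_\varepsilon\to X_\varepsilon\times I$ are homotopic homotopy equivalences. They induce the same map, which is an isomorphism of cospans $\iota\colon1_{\B(\varepsilon)}\to\B(1_\varepsilon)$. Applied to the faces $\varepsilon\times I$ and $\varepsilon'\times I$ of $\Sigma$, this shows that $\B(\Sigma)$ is a $2$-morphism $\B(\tau_0)\Rightarrow\B(\tau_1)$. It depends only on the isotopy class of $\Sigma$, since an ambient isotopy gives an admissible homeomorphism of complements fixing all faces.

\subsection{Adding and sliding cycles}
\label{sub:cycles}

Let $S$ be a composition, of any of the three kinds, of $S_1$ and $S_2$ along a face $S_0$. For $x\in H(S_1)$ and $y\in H(S_2)$, write $x+y$ for the sum of their images in $H(S)$. This defines the \emph{addition map}
\[
\sigma\colon H(S_1)\oplus_{H(S_0)}H(S_2)\to H(S),\qquad\pr{x,y}\mapsto x+y.
\]

\begin{lemma}
\label{lem:add}
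Addition is bijective if the composition is not split. If it is split, addition is injective with cokernel isomorphic to $\Lambda$.
\end{lemma}

\begin{proof}
The face $X_{S_0}$ is bicollared in $X_S$, so the reduced Mayer-Vietoris sequence applies to the covers. It gives the exact sequence
\[
0\to H(S_1)\oplus_{H(S_0)}H(S_2)\xrightarrow{\ \sigma\ }H(S)\to\widetilde H_0(\widehat X_{S_0})\to\widetilde H_0(\widehat X_{S_1})\oplus\widetilde H_0(\widehat X_{S_2}).
\]
If $S_0$ is non-empty, then $\widetilde H_0(\widehat X_{S_0})=0$. Otherwise this module is $(t-1)\Lambda\cong\Lambda$, and its map to $\widetilde H_0(\widehat X_{S_j})$ is bijective if $S_j$ is empty and zero if not.
\end{proof}

For non-empty sequences, $\omega$ is non-degenerate and $\mathcal F(\tau)=\overline{N_{\B(\tau)}}$ is a Lagrangian relation, by~\cite[Lemmas~3.2 and~3.3]{CT}. The empty sequence reduces to this case. If $\tau$ starts at $\emptyset$, precompose it with a single arc $c\colon(+,-)\to\emptyset$. We have $H(+,-)=0=H(\emptyset)$, because the cover of the twice punctured sphere is a plane, and $H(\tau)\to H(\tau\circ c)$ is injective by Lemma~\ref{lem:add}. So $N_{\B(\tau)}=N_{\B(\tau\circ c)}$. An empty target is treated in the same way. Hence every $\B(\tau)$ is a Lagrangian cospan.

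\begin{lemma}
\label{lem:slide}
If $\Sigma$ is the trace of an isotopy of tangles $(\tau_u)_{u\in I}$, then $\B(\Sigma)=[m]$ for an isomorphism of cospans $m\colon\B(\tau_0)\to\B(\tau_1)$. For any tangle $\tau$ and any continuous family of admissible maps $e_u\colon X_\tau\to X_{\tau_u}$, we have $m\,e_{0*}=e_{1*}$.
\end{lemma}

\begin{proof}
By isotopy extension, $X_\Sigma\cong X_{\tau_0}\times I$, so both legs of $\B(\Sigma)=(\alpha_0,\alpha_1)$ are bijective. Take $m=\alpha_1^{-1}\alpha_0$. The family $e_u$ is a homotopy inside $X_\Sigma$, so $\alpha_0e_{0*}=\alpha_1e_{1*}$.
\end{proof}

We apply this to $a$, $l$ and $r$, taking for $e_u$ the rescaled inclusions of one of the given tangles. The conclusion is that $m$ \emph{sends a class coming from that tangle to the same class, included in the target}.

\subsection{The weak 2-functor}
\label{sub:proof}

For composable tangles, addition is a map of cospans $\B(\tau')\circ\B(\tau)\to\B(\tau'\circ\tau)$, since all legs come from inclusions. The structure $2$-morphisms of~\cite{CC} are
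\[
\varphi_\varepsilon=[\iota]\colon1_{\B(\varepsilon)}\Rightarrow\B(1_\varepsilon),\qquad
\varphi=[\sigma]\colon\B(\tau')\circ\B(\tau)\Rightarrow\B(\tau'\circ\tau).
\]
By definition~\cite{Ben}, these data form a \emph{weak $2$-functor} if the following hold whenever they make sense.
\begin{enumerate}
\item[(W1)] $\B(\Id)=\Id$ and $\B(\Sigma'\star\Sigma)=\B(\Sigma')\star\B(\Sigma)$.
\item[(W2)] $\varphi_\varepsilon$ and $\varphi$ are invertible.
\item[(W3)] $\varphi\star(\B(\Sigma')\bullet\B(\Sigma))=\B(\Sigma'\bullet\Sigma)\star\varphi$.
\item[(W4)] $\varphi\star(\Id\bullet\varphi)\star a=\B(a)\star\varphi\star(\varphi\bullet\Id)$.
\item[(W5)] $\B(l)\star\varphi\star(\varphi_{\varepsilon'}\bullet\Id)=l$ and $\B(r)\star\varphi\star(\Id\bullet\varphi_\varepsilon)=r$.
\end{enumerate}

\begin{theorem}
\label{thm:main}
Every instance of {\rm(W1)--(W5)} that involves no split composition holds. In particular, $\B$ is a weak $2$-functor from the full sub-bicategory of oriented tangles on the non-empty sequences to the bicategory of Lagrangian cospans. The value of $\B$ on an oriented link or a closed oriented surface is its Alexander module.
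\end{theorem}

\begin{proof}
By Lemma~\ref{lem:add}, all the addition maps below are bijective.

(W1) Lemma~\ref{lem:slide}, applied to a constant isotopy with $e_u=\id$, gives $\B(\Id)=\Id$. Addition is an isomorphism of cospans from $\B(\Sigma')\star\B(\Sigma)$ to $\B(\Sigma'\star\Sigma)$.

(W2) The maps $\iota$ and $\sigma$ are bijective, so Lemma~\ref{lem:maps}(i) applies.

(W3) Let $\Sigma\colon\tau_0\Rightarrow\tau_1$ and $\Sigma'\colon\tau'_0\Rightarrow\tau'_1$ meet along $\varepsilon'\times I$, whose module we identify with $H(\varepsilon')$ by $\iota$. Let $\alpha_j$, $\alpha_j'$ and $\gamma_j$ be the legs of $\B(\Sigma)$, $\B(\Sigma')$ and $\B(\Sigma'\bullet\Sigma)$. They are induced by inclusions, so
\[
\gamma_j(x+y)=\alpha_jx+\alpha_j'y\qquad\text{for }x\in H(\tau_j),\ y\in H(\tau_j').
\]
This says that $\gamma_j\sigma=\sigma(\alpha_j\oplus\alpha_j')$, which is the hypothesis of Lemma~\ref{lem:maps}(ii).

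In (W4) and (W5), each side has the form $[f]$, by Lemmas~\ref{lem:maps}(i) and~\ref{lem:slide}. It is enough to compare the maps $f$.

(W4) The two maps send $\pr{x,\pr{y,z}}$ to $(x+y)+z$ and to $m(x+(y+z))$. By Lemma~\ref{lem:slide}, both are the sum of the images of $x$, $y$ and $z$ in $H(\tau_3\circ(\tau_2\circ\tau_1))$.

(W5) The left-hand sides send $\pr{x,0}$ to $m(x+0)=x$ and $\pr{0,x}$ to $m(0+x)=x$. So do $l$ and $r$.

A tangle between non-empty sequences is non-empty, so no composition in that sub-bicategory is split. This proves the second assertion.

Finally, let $S$ be a link ($k=1$) or a closed surface ($k=2$), so that $\B(S)=(0\to H(S)\leftarrow0)$. Let $Y_S=(D^2\times I^k)\setminus S$. The space $X_S$ is obtained from $Y_S$ by attaching a $2$-handle along a null-homotopic circle, and $S^{k+2}\setminus S$ is obtained from $Y_S$ by attaching a $(k+2)$-cell. Neither operation changes the fundamental group or $\lambda$. Hence $H(S)$ is the first homology of the infinite cyclic cover of $S^{k+2}\setminus S$, which is the Alexander module.
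\end{proof}

\subsection{Braids and string links}
\label{sub:braids}

It remains to recover~\cite[Theorem~4.1]{CC}, which compares $\B$ with the earlier functors. Let $\mathbf{Braids}\subset\mathbf{Strings}\subset\mathbf{Tangles}$ be the categories of isotopy classes of oriented braids, string links and tangles between non-empty sequences. A string link is a tangle all of whose components run from one end of the cylinder to the other. A braid $\beta$ is traced out by an isotopy $h_s$ of $D^2$ that fixes $\partial D^2$ and starts at the identity. The Burau functor is given by $\rho(\beta)=h_{1*}\colon H(\varepsilon)\to H(\varepsilon')$.

\begin{corollary}
\label{cor:diagram}
The assignment $\B$ induces a functor $\mathbf{Tangles}\to\LL$, and there is a commutative diagram
\[
\xymatrix@R0.55cm{
\mathbf{Braids}\ar[r]\ar[d]&\mathbf{Strings}\ar[r]\ar[d]&\mathbf{Tangles}\ar[d]^{\B}\\
\core(\LL)\ar[r]\ar[d]_{\simeq}&\core(\LL)^0\ar[r]\ar[d]&\LL\ar[d]^{F}\\
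\mathbf U_\Lambda\ar[r]&\mathbf U_\Lambda^0\ar[r]&\Lagr
}
\]
whose left and right columns compose to $\rho$ and $\mathcal F$.
\end{corollary}

\begin{proof}
Isotopy invariance and functoriality are given by the isomorphisms $m$, $\iota$ and $\sigma$. The lower squares come from Proposition~\ref{prop:core}, and $F\B=\mathcal F$ by definition. For a braid, $(p,s)\mapsto(h_s(p),s)$ identifies $X_\varepsilon\times I$ with $X_\beta$. So the legs are bijective and $i'^{-1}i=h_{1*}=\rho(\beta)$.

For a string link we use a standard argument (compare~\cite[Lemma~2.1]{KLW}). By excision, $(P,X_\varepsilon)\to(P\times I,X_\tau)$ is an isomorphism on integral homology, so $H_*(X_\tau,X_\varepsilon)=0$. The homology of $(\widehat X_\tau,\widehat X_\varepsilon)$ is thus computed by a finite free $\Lambda$-complex that becomes acyclic at $t=1$. Specialization cannot increase the rank of a matrix, so this complex is acyclic over $Q$. Hence $i\otimes Q$ is bijective, and by symmetry so is $i'\otimes Q$.
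\end{proof}

\section{Split unions and an unreduced version}
\label{sec:empty}

We first show that split compositions must be excluded from Theorem~\ref{thm:main}. We then modify $\B$ in total sign zero so that no exclusion is needed.

\subsection{The failure for split unions}

\begin{proposition}
\label{prop:fail}
If $\tau'\circ\tau$ is split, there is no invertible $2$-morphism $\B(\tau')\circ\B(\tau)\Rightarrow\B(\tau'\circ\tau)$. If $\Sigma'\star\Sigma$ is split, then $\B(\Sigma'\star\Sigma)\neq\B(\Sigma')\star\B(\Sigma)$. Moreover, no weak $2$-functor on the entire bicategory of tangles sends every link to a cospan whose apex is its Alexander module.
\end{proposition}

\begin{proof}
The first paragraph of the proof of Proposition~\ref{prop:core} uses no forms. It shows that an invertible $2$-morphism has bijective legs, so its source and target have isomorphic apexes. In each of the first two assertions, the apexes being compared are finitely generated, and their ranks differ by one by Lemma~\ref{lem:add}.

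For the last assertion, let $U$ be the unknot. Then $H(U)=0$, and $H(U\circ U)\cong\Lambda$ by Lemma~\ref{lem:add}. But a composite of two cospans with apex $0$ has apex $0$.
\end{proof}

\subsection{Adding a strand}

The failure comes from the disconnected cover of the complement of the empty set, and one more puncture removes it. Let $P^+$ be the closed disk of radius $4$ about the origin, minus the point $p=(2,0)$. For $S$ of total sign zero, use $P^+$ in place of $S^2$, and let $\lambda$ take the value $1$ on the positively oriented unit circle $C$ about $p$. This amounts to adding the positive strand $\{p\}\times I^k$ to $S$ in a larger disk. For other total signs, change nothing. Denote the resulting modules by $H^+(S)$ and the resulting assignment by $\B^+$.

As above, let $Y_S=(D^2\times I^k)\setminus S$. Write $\widehat Y_S$ for its $\Z$-cover and $\widehat b$ for the full preimage of the base. If $S$ is closed, $H_1(\widehat Y_S,\widehat b)$ is the \emph{relative Alexander module} of $S$.

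\begin{theorem}
\label{thm:plus}
The assignment $\B^+$ is a weak $2$-functor from the entire bicategory of oriented tangles to the bicategory of Lagrangian cospans. In non-zero total sign it equals $\B$. In total sign zero there is a natural isomorphism $H^+(S)\cong H_1(\widehat Y_S,\widehat b)$. In particular, $\B^+$ sends every link and every closed surface to its relative Alexander module.
\end{theorem}

\begin{proof}
The enlarged sequences are non-empty and have total sign $1$. So the modules are Hermitian and the cospans Lagrangian, by~\cite[Lemmas~3.2 and~3.3]{CT}. All covers are now connected, so the exact sequence in Lemma~\ref{lem:add} shows that addition is always bijective. Lemma~\ref{lem:slide} and the proof of (W1)--(W5) make no other use of the choice of $P$, and therefore apply to every composition.

The complement $(P^+\times I^k)\setminus S$ deformation retracts onto $Y_S\cup(C\times I^k)$, and these two subspaces meet in the base. The preimage of $C\times I^k$ in the cover is $\R\times I^k$, which is contractible. Excision now gives $H^+(S)\cong H_1(\widehat Y_S,\widehat b)$, compatibly with all inclusions.
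\end{proof}

In total sign zero, $\B^+$ is thus the unreduced version sketched in~\cite[Section~5]{CC}, equipped with a form that makes it Lagrangian. It still determines the ordinary Alexander module. Indeed, for a non-empty link or closed surface $S$, the sequence of the pair $(\widehat Y_S,\widehat b)$ reads
\[
0\to H(S)\to H^+(S)\xrightarrow{\ \partial\ }(t-1)\Lambda\to0,
\]
so $H(S)$ is the kernel of the boundary map $\partial$, and $H^+(S)\cong H(S)\oplus\Lambda$.

\end{document}
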